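\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\A{{\mathbb A}}
\def\cB{{\mathcal B}}
\def\id{\textup{id}}

\begin{document}

\title[The push-forward theorem for Schubert cells]{A short proof of the push-forward theorem for Schubert cells of quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorscheid's push-forward theorem writes the Schubert cells of certain quiver Grassmannians as products of an affine space with a cell that belongs to a subquiver. We give a short proof, which fills in the echelon form of a subrepresentation one column at a time. The original statement lacks a condition on the arrows adjacent to the subquiver, and it fails for a quiver with three vertices. We supply this condition, show that it is needed, and prove the theorem under a hypothesis that is weaker than the corrected one.
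\end{abstract}

\maketitle

\begin{footnotesize}\tableofcontents\end{footnotesize}

\section*{Introduction}

In 2006, Caldero and Chapoton \cite{CC} wrote the cluster variables of Dynkin type as generating functions for the Euler characteristics of quiver Grassmannians. Caldero and Reineke \cite{CR} suggested approaching these numbers through Schubert cells. By means of torus actions, Cerulli Irelli \cite{Ce} and Haupt \cite{Ha} found combinatorial formulas for them in the case of string and tree modules.

In 2012, Lorscheid \cite{L14} gave a criterion for the Schubert cells themselves to be affine spaces. His main theorem compares the cells of a push-forward module with those of a smaller module. Its proof sorts the block equations of a cell into nine types and solves them along an auxiliary order on pairs of vertices. The induction starts from a separate theorem on tree extensions, which has an induction of its own.

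The same technique is extended to ramified tree modules in \cite{L15}, and is developed into the theory of Schubert systems by Lorscheid and Weist in \cite{LW}. Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} obtain cell decompositions in a different way, from short exact sequences. We know of no other proof of the push-forward theorem, and of no earlier mention of the correction described below.

\subsection*{Results}
Let $T$ be a tree extension of $S$, let $M$ be a $T$-module whose basis is ordered above $S$, and let $F:T\to Q$ satisfy a combinatorial Hypothesis (H). These notions are recalled in Sections \ref{s:tree} and \ref{s:push}. Theorem 4.2 of \cite{L14} asserts an isomorphism of Schubert cells
\begin{equation}\tag{$*$}\label{eq:star}
 C_\beta^{F_*M}\ \simeq\ C_{\beta_S}^{F_*M_S}\times\A^{n_{F,\beta}}\times\A^{n_\beta}
\end{equation}
that extends an isomorphism $C_\beta^M\simeq C_{\beta_S}^{M_S}\times\A^{n_\beta}$. We show the following.
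\begin{enumerate}
 \item The assertion is false as printed. In Example \ref{ex:three}, Hypothesis (H) holds, the left hand side of \eqref{eq:star} is a point, and the first factor on the right is an affine line. The proof in \cite{L14} takes for granted that a point of $C_\beta^{F_*M}$ restricts to a point of $C_{\beta_S}^{F_*M_S}$, and that no other equation constrains this restriction. We express this tacit assumption as a boundary condition (B). It is automatic if $F$ is injective on the vertices of $S$, for instance if $S$ is a point.
 \item Under (H) and (B), the whole assertion holds, scheme-theoretically and over any base ring. A weaker Hypothesis (P), which involves neither the types nor the auxiliary order, suffices (Theorem \ref{thm:main}).
 \item Condition (B) is forced. Whenever (H) holds and (B) fails, there is a module on the same quiver, still satisfying (H), with a cell for which either \eqref{eq:star} is false or the restriction to $S$ does not exist (Proposition \ref{prop:necessary}).
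\end{enumerate}

The proof rests on one observation. Every vertex outside $S$ is joined to the smaller vertices by exactly one arrow. So each column of the echelon form outside $S$ has to satisfy at most one condition, and this condition can be solved for entries of that column. There are two cases, one for each direction of the arrow. The result on tree extensions is not needed as an input: the isomorphism for $C_\beta^M$ is the case $F=\id$. We use no result of \cite{L14}.

\subsection*{Content overview}
Section \ref{s:back} describes Schubert cells in coordinates, and Section \ref{s:tree} recalls tree extensions. Section \ref{s:push} contains the proof. In \ref{ss:compare}, we compare the cells of $M$ and $F_*M$. In \ref{ss:hyp}, we deduce (P) from (H) and (B). The main theorem is proven in \ref{ss:main}, and examples follow in \ref{ss:ex}. Section \ref{s:nec} shows that (B) is needed; the proof of the main theorem does not depend on it.

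\subsection*{Remark}
The setting, the echelon coordinates and the comparison in \ref{ss:compare} are due to Lorscheid \cite{L14}; statements and numbering refer to the arXiv version of that paper. Solving the equations of a Schubert cell one row or column at a time is a known device, see Tymoczko \cite{Ty} for Hessenberg varieties. P\"utz \cite{Pu} and Lanini and P\"utz \cite{LP} use related explicit eliminations for nilpotent representations of cyclic quivers. Hypothesis (P) is a relative of the polarizations in \cite{L15}. What we add is that (H) allows such an elimination in the order of the basis (Lemma \ref{lem:parent}), together with the correction (B).

\section{Background}\label{s:back}

We fix a commutative ring $k$. All quivers are finite. A \emph{$Q$-module} $N$ consists of a free $k$-module of finite rank at each vertex of $Q$ and a linear map $N_a$ for each arrow $a$. We also write $N$ for the direct sum of these $k$-modules. An \emph{ordered basis} $\cB$ of $N$ is a union of bases of the summands, endowed with a linear order.

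Let $\beta\subset\cB$. A \emph{position} is a pair $(i,b)$ of basis vectors at the same vertex of $Q$ with $i\notin\beta$, $b\in\beta$ and $i<b$. Given a $k$-algebra $K$ and an element $w_{i,b}\in K$ for each position, we form the \emph{columns}
\[
 w_b\ =\ b+\sum_i w_{i,b}\,i\qquad(b\in\beta)
\]
and their span $W\subset N\otimes K$. We put $w_{i,b}=0$ if $i\notin\beta$ and $(i,b)$ is not a position. The \emph{Schubert cell} $C_\beta^N$ is the closed subscheme of the affine space with coordinates $w_{i,b}$ on which $W$ is a submodule, cf.\ \cite[Sections 2.2 and 4.1]{L14}. Thus it is defined by the conditions
\[
 E(a,b):\qquad N_aw_b\in W,
\]
where $a$ is an arrow of $Q$ and $b\in\beta$ lies at the source of $a$.

For $d\in\beta$, the coefficient of $d$ is $1$ in $w_d$ and $0$ in all other columns. Hence a vector $x=\sum_{i\in\cB}x_i\,i$ satisfies
\begin{equation}\label{eq:member}
 x\in W\quad\Longleftrightarrow\quad x=\sum_{d\in\beta}x_dw_d\quad\Longleftrightarrow\quad x_i=\sum_{d\in\beta}w_{i,d}\,x_d\ \text{ for all }i\notin\beta.
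\end{equation}
The \emph{leading vector} of $x\neq0$ is the largest $i$ with $x_i\neq0$. By \eqref{eq:member}, the leading vector of a non-zero element of $W$ belongs to $\beta$.

\section{Tree extensions}\label{s:tree}

A quiver $T$ is a \emph{tree extension} of a non-empty subquiver $S$ if contracting $S$ to a point turns $T$ into a tree. In particular, an arrow lies in $S$ as soon as both of its ends do. For a $T$-module $M$ with ordered basis $\cB$ and $\beta\subset\cB$, we write $\cB_p$ and $\beta_p$ for the parts at a vertex $p$, and $M_S$, $\cB_S$ and $\beta_S$ for the restrictions to $S$.

The basis is \emph{ordered above $S$} if the vertices of $T$ are linearly ordered in such a way that
\begin{itemize}
 \item $p<q$ implies $\cB_p<\cB_q$;
 \item the vertices of $S$ come first, and the vertices increase along every path that leads away from $S$, whatever the directions of its arrows;
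 \item $M_\alpha$ is the identity matrix for every arrow $\alpha$ outside $S$.
\end{itemize}
We assume this from now on.

The \emph{parent arrow} of a vertex $z\notin S$ is the first arrow on the path from $z$ to $S$. Every arrow outside $S$ is the parent arrow of its larger end. We call such an arrow $p\to q$ \emph{ascending} if $p<q$, and \emph{descending} if $p>q$.

\section{Push-forwards}\label{s:push}

Let $F:T\to Q$ be a morphism of quivers. The \emph{fibre} of a vertex $p$ is $F^{-1}(F(p))$, and the \emph{lifts} of an arrow $a$ of $Q$ are the arrows in $F^{-1}(a)$. The \emph{push-forward} $N=F_*M$ has the same basis as $M$. It carries $\bigoplus_{F(p)=\tilde p}M_p$ at the vertex $\tilde p$, and $N_a$ is the sum of the maps $M_\alpha$ over all lifts $\alpha$ of $a$. We put $N^S=F_*M_S$.

The morphism $F$ is \emph{strictly ordered} if any two distinct lifts of an arrow can be labelled as $p\to q$ and $p'\to q'$ with $p<p'$ and $q<q'$. This is part of each of the Hypotheses (H) and (P) below, and we assume it throughout. The lifts of $a$ then define a strictly increasing partial map $p\mapsto ap$ on the vertices of $T$, with a partial inverse $a^{-1}$. As is customary for string modules, we call the symbols $a$ and $a^{-1}$ \emph{letters}.

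\subsection{Comparison of the cells}\label{ss:compare}

A position $(i,b)$ for $N$ is \emph{diagonal} if $i$ and $b$ lie at the same vertex of $T$. The diagonal positions are the positions for $M$. A submodule of $M$ is also a submodule of $N$, so putting $0$ in all other positions defines a closed embedding $\iota:C_\beta^M\to C_\beta^N$. In the same way we obtain $\iota_S:C_{\beta_S}^{M_S}\to C_{\beta_S}^{N^S}$.

\begin{lemma}\label{lem:compare}
 The cell $C_\beta^N$ is empty if and only if $C_\beta^M$ is. If they are not empty, then $M_\alpha(\beta_p)\subset\beta_q$ for every arrow $\alpha:p\to q$ for which $M_\alpha$ is the identity matrix.
\end{lemma}

\begin{proof}
 Let $w$ be a point of $C_\beta^N$ over a non-zero ring. For $b\in\beta_p$, let $v_b$ be the component of $w_b$ in $M_p$. Let $\alpha:p\to q$ be a lift of $a$. As $F$ is strictly ordered, $x=N_aw_b$ is the sum of $M_\alpha v_b$ and of terms at vertices smaller than $q$. The component of $x=\sum x_dw_d$ at $q$ therefore reads $M_\alpha v_b=\sum_{d\in\beta_q}x_dv_d$. So $v$ is a point of $C_\beta^M$. The converse is given by $\iota$. If $M_\alpha$ is the identity matrix, then $M_\alpha b$ is the leading vector of $x\in W$, and so lies in $\beta$.
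\end{proof}

\subsection{The hypotheses}\label{ss:hyp}

Consider pairs $(p,p')$ of vertices in one fibre with $p\le p'$. Such a pair is \emph{relevant} if $p'\notin S$. In \cite[Section 4.3]{L14}, the pairs are linearly ordered by a function $\Psi$. All we need to know about this order is that the relevant pairs come after the others. A letter $\ell$ \emph{raises} $(p,p')$ if it is defined at $p$ and $p'$ and if $(\ell p,\ell p')$ comes after $(p,p')$. In this language, the hypothesis of \cite[Section 4.5]{L14} reads as follows.

\subsection*{Hypothesis (H)}
The morphism $F$ is strictly ordered. For every relevant pair $(p,p')$, every letter $\ell$ satisfies one of the following on the fibre of $p$:
\begin{itemize}
 \item[(a)] $\ell=a$ is undefined at all vertices $\le p'$, or $\ell=a^{-1}$ is undefined at all vertices $\ge p$;
 \item[(b)] $\ell$ is defined at $p$ and $p'$, and it raises $(p,p')$ unless $p=p'$.
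\end{itemize}
If $p<p'$, then one \emph{exceptional} letter may violate this rule. If the exceptional letter is an arrow $a$, then $a$ has a lift at $p$ whose matrix is the identity.

\medskip
Here (a) is the case of type 0 in the four items of \cite{L14}. Case (b) is that of type 1 or 2b for $\ell=a$, and of type 1 or 2a for $\ell=a^{-1}$. The exceptional letter is subject to further combinatorial restrictions in \cite{L14}. We never use them, and all our counterexamples obey them. The module $M$ enters (H) only through the last sentence.

Hypothesis (H) is silent about pairs inside $S$. The missing condition concerns the arrows that have exactly one end in $S$.

\subsection*{Condition (B)}
For every arrow $p\to q$ outside $S$, with image $a$ in $Q$:
\begin{itemize}
 \item[(B1)] if $p\in S$, then $a$ is defined at all vertices $p'>p$ of $S$ in the fibre of $p$;
 \item[(B2)] if $q\in S$, then $a^{-1}$ is defined at all vertices $q'<q$ in the fibre of $q$;
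 \item[(B3)] if $p\in S$, then $a$ has no lift in $S$.
\end{itemize}

If $F$ is injective on the vertices of $S$, then (B1) and (B2) are void, and (B3) holds because two lifts of $a$ cannot both start at $p$. Condition (B) also holds for the map $T\amalg T\to T$ with subquiver $S\amalg S$, which is used for direct sums in \cite[Section 5.1]{L14}.

Our proof uses only the following properties.

\subsection*{Hypothesis (P)}
The morphism $F$ is strictly ordered. For every arrow $\alpha:p\to q$ of $T$, with image $a$ in $Q$:
\begin{itemize}
 \item[(P1)] if $p'>p$ lies in the fibre of $p$, and $p'\notin S$ or $q\notin S$, then $a$ is defined at $p'$;
 \item[(P2)] if $\alpha$ is descending, then every $q'<q$ in the fibre of $q$ is the target of a lift of $a$ whose matrix is the identity;
 \item[(P3)] if $p\in S$ and $q\notin S$, then $a$ has no lift in $S$.
\end{itemize}

For $z\notin S$, let $\ell_z$ be the letter that moves $z$ along its parent arrow. It is the only letter with $\ell_zz<z$.

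\begin{lemma}\label{lem:parent}
 Assume \textup{(H)}. The exceptional letter of a relevant pair $(p,p')$ with $p<p'$ is $\ell_{p'}$. Every other letter is defined at both of $p$ and $p'$, or at neither.
\end{lemma}

\begin{proof}
 We use induction on $p'$. Suppose that $\ell=\ell_{p'}$ is not exceptional. It is defined at $p'$, so it raises $(p,p')$. Hence $(q,q')=(\ell p,\ell p')$ is relevant, and $q'<p'$. The letter $\ell^{-1}$ is defined at $q'$ and does not raise $(q,q')$, so it is exceptional for this pair. By induction, $\ell^{-1}=\ell_{q'}$. This contradicts $\ell^{-1}q'=p'>q'$. The second claim follows from (a) and (b).
\end{proof}

\begin{prop}\label{prop:HP}
 Under \textup{(H)}, the conditions \textup{(B1), (B2)} and \textup{(B3)} imply \textup{(P1), (P2)} and \textup{(P3)}, respectively.
\end{prop}

\begin{proof}
 Consider (P1). If $p'\in S$, it is (B1). If $p'\notin S$, then either $a=\ell_{p'}$, which is defined at $p'$, or $a$ is defined at $p'$ by Lemma \ref{lem:parent}.

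 Consider (P2). If $q\in S$, the lift $p'\to q'$ exists by (B2). If $q\notin S$, then $a^{-1}$ is defined at $q$ and differs from $\ell_q$, so the lift exists by Lemma \ref{lem:parent}. In both cases $p'<p$, and $a=\ell_p$ is the exceptional letter of $(p',p)$. So the matrix of this lift is the identity.

 Finally, (P3) is the same as (B3).
\end{proof}

\subsection{The main theorem}\label{ss:main}

\begin{thm}\label{thm:main}
 Let $T$ be a tree extension of $S$, and let $M$ be a $T$-module with a basis $\cB$ that is ordered above $S$. Let $F:T\to Q$ satisfy \textup{(H)} and \textup{(B)} or, more generally, \textup{(P)}. Let $\beta\subset\cB$. Then $C_\beta^{F_*M}$ is empty if and only if $C_\beta^M$ is. If they are not empty, there are integers $n_\beta,n_{F,\beta}\ge0$ and a commutative diagram
 \[
 \begin{CD}
  C_\beta^M @>\sim>> C_{\beta_S}^{M_S}\times\A^{n_\beta}\\
  @V{\iota}VV @VV{(\iota_S,\,0,\,\id)}V\\
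  C_\beta^{F_*M} @>\sim>> C_{\beta_S}^{F_*M_S}\times\A^{n_{F,\beta}}\times\A^{n_\beta}
 \end{CD}
 \]
 whose horizontal arrows are isomorphisms of $k$-schemes, given by forgetting coordinates.
\end{thm}

\begin{proof}
 By Proposition \ref{prop:HP} and Lemma \ref{lem:compare}, we may assume that (P) holds and that the cells are not empty. For $b\in\beta_p$, we call the condition $E(a,b)$ \emph{outer} if $a$ has a lift outside $S$ that starts at $p$, and \emph{inner} otherwise.

 \medskip\noindent\textbf{Step 1: the inner conditions define $C_{\beta_S}^{N^S}$.}
 Let $E(a,b)$ be inner. If $p\notin S$, then $a$ is undefined at $p$, and by (P1) at all smaller vertices. So $N_aw_b=0$, and the condition is void.

 If $p\in S$, then every lift of $a$ that starts at a vertex $\le p$ lies in $S$. Otherwise, (P1) and the strict ordering would give a lift at $p$ that ends outside $S$. So $N_aw_b=N_a^Sw_b$. By \eqref{eq:member}, this vector lies in $W$ if and only if it lies in the span of the columns indexed by $\beta_S$. Thus $E(a,b)$ is the condition of the same name for $N^S$.

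 The remaining conditions for $N^S$ are those with $p\in S$ and $E(a,b)$ outer. They are void, since $N_a^S=0$ by (P3).

 \medskip\noindent\textbf{Step 2: each outer condition is solved within one column.}
 Let $E(a,b)$ be outer, with lift $\alpha:p\to q$. Put $c=M_\alpha b$, which lies in $\beta$ by Lemma \ref{lem:compare}. The vector $x=N_aw_b$ is the sum of $c$ and a combination of smaller basis vectors over $F(q)$. By \eqref{eq:member}, the condition $E(a,b)$ is the system
 \begin{equation}\label{eq:outer}
  x_i\ =\ w_{i,c}+\sum_{d\in\beta,\ d<c}w_{i,d}\,x_d\qquad\text{for all positions }(i,c).
 \end{equation}

 \emph{Case I: $\alpha$ is ascending.} Then $b<c$, and $x$ depends only on column $b$. So \eqref{eq:outer} expresses each $w_{i,c}$ as a polynomial in the entries of earlier columns. We call the positions $(i,c)$ \emph{bound}.

 \emph{Case II: $\alpha$ is descending.} Then $c<b$. By (P2), each basis vector $i<c$ over $F(q)$ is the image of a basis vector $i^*<b$ under a lift of $a$ with identity matrix, and $x_i$ is the coefficient of $i^*$ in $w_b$. If $i\notin\beta$, then $i^*\notin\beta$ by Lemma \ref{lem:compare}. So the left hand side of \eqref{eq:outer} is the coordinate $w_{i^*,b}$. We call these positions $(i^*,b)$ \emph{bound}. The right hand side involves only earlier columns and the coefficients of $d^*$ in $w_b$ for $d\in\beta$. None of the latter is at a bound position, since $i\mapsto i^*$ is injective.

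 In both cases, the bound positions lie in the column $\max(b,c)$, which is outside $S$. This column determines the outer condition, because $\alpha$ is the parent arrow of its vertex. Call a position in a column outside $S$ \emph{free} if it is not bound. The outer conditions now amount to one equation for each bound coordinate, which expresses it as a polynomial over $k$ in the earlier columns and the free coordinates of its own column. We substitute these polynomials, column by column in increasing order. Together with Step 1, this shows that forgetting the bound coordinates is an isomorphism
 \[
  C_\beta^N\ \stackrel\sim\longrightarrow\ C_{\beta_S}^{N^S}\times\A^{n_{F,\beta}}\times\A^{n_\beta},
 \]
 where $n_\beta$ counts the free positions that are diagonal, and $n_{F,\beta}$ the other free positions.

 \medskip\noindent\textbf{Step 3: the diagram.}
 The identity of $T$ satisfies (P), so Steps 1 and 2 also apply to $M$ itself. A diagonal position is bound for $F$ if and only if it is bound for $\id_T$. Indeed, in Case I the whole column is bound, and in Case II a diagonal position $(j,b)$ is bound if and only if $M_\alpha j\notin\beta$. This gives the upper isomorphism, with the same $n_\beta$. The diagram commutes because $\iota$ and $\iota_S$ keep the diagonal coordinates and put $0$ elsewhere.
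\end{proof}

The statement in \cite{L14} presupposes an isomorphism $C_\beta^M\simeq C_{\beta_S}^{M_S}\times\A^{n_\beta}$. If this is given and $C_\beta^M$ is empty, then all four corners of the diagram are empty by Lemma \ref{lem:compare}. So this case is covered as well.

\begin{rem}\label{rem:noP3}
 We used (P3) only in the last sentence of Step 1. Without it, the theorem remains true if $C_{\beta_S}^{F_*M_S}$ is replaced by the scheme $X\supset C_{\beta_S}^{F_*M_S}$ that the inner conditions define in the columns indexed by $\beta_S$.
\end{rem}

\subsection{Examples and non-examples}\label{ss:ex}

The first two examples show that \eqref{eq:star} can fail under (H) if any one of the three parts of (B) is dropped. In both, $k$ is a field, $Q$ is $\bullet\stackrel a\longrightarrow\bullet$, and the vertices of $T$ carry their natural order.

\begin{ex}\label{ex:three}
 Let $T$ have the vertices $1,2,3$ and the single arrow $3\to2$. Let $S=\{1,2\}$ and $F(1)=F(2)$. Let $M_p=kb_p$ and $b_3\mapsto b_2$. The only relevant pair is $(3,3)$, and it satisfies (b). So (H) holds, without any exceptional letter. For $\beta=\{b_2,b_3\}$, the columns are $b_2+xb_1$ and $b_3$. The cell $C_{\beta_S}^{F_*M_S}$ is the affine line with coordinate $x$. But $N_ab_3=b_2$ lies in $W$ only if $x=0$, so $C_\beta^{F_*M}$ is a point. This contradicts \eqref{eq:star}. Only (B2) is violated.

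 Now replace the arrow by $1\to3$ and take $\beta=\{b_2\}$. Again (H) holds and $C_{\beta_S}^{F_*M_S}=\A^1$. Since $N_a(b_2+xb_1)=xb_3$ must vanish, $C_\beta^{F_*M}$ is a point. Only (B1) is violated.
\end{ex}

\begin{ex}\label{ex:four}
 Let $T$ consist of two lifts $1\to2$ and $3\to4$ of $a$, and let $S$ be the full subquiver on $\{1,2,3\}$. Let $M$ have the basis $b_1<b_2<b_2'<b_3<b_4$, where the index gives the vertex, with $b_1\mapsto b_2'$ and $b_3\mapsto b_4$. The relevant pairs are $(4,4)$ and $(2,4)$. The latter has the exceptional letter $a^{-1}$, which is of the admissible type 2b in the terms of \cite{L14}. So (H) holds, and only (B3) is violated.

 For $\beta=\{b_2',b_3,b_4\}$, the columns are $b_2'+xb_2$, $b_3+yb_1$ and $b_4+zb_2$. The cell $C_\beta^{F_*M}$ is given by $z+xy=0$, so it is an affine plane. The cell $C_{\beta_S}^{F_*M_S}$ is given by $xy=0$, so it is reducible. This contradicts \eqref{eq:star}.
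\end{ex}

\begin{ex}[Preprojective Kronecker modules]
 Let $Q$ have two parallel arrows $a$ and $a'$. Let $T$ have the vertices $1,\dotsc,2n+1$ for some $n\ge1$, with lifts $2i\to2i-1$ of $a$ and $2i\to2i+1$ of $a'$. Let $S=\{1\}$, and let $M$ have rank one at each vertex and identity matrices. Both $a$ and $a'$ are defined at all even vertices, the targets of $a$ are the first $n$ odd vertices, and no arrow starts in $S$. So (P) holds, and every non-empty Schubert cell of $F_*M$ is an affine space, as stated in \cite[Example 4.5]{L14}.

 At the pair $(1,2n+1)$, both $a^{-1}$ and $(a')^{-1}$ violate (a) and (b). Thus (H) fails here, and (P) is strictly weaker than (H) together with (B).
\end{ex}

\section{Necessity of the boundary condition}\label{s:nec}

For a particular module and a particular cell, \eqref{eq:star} may hold although (B) fails. We show that (B) cannot be relaxed if the theorem is to hold for all modules and all cells, with the restriction to $S$ as the first component of \eqref{eq:star}.

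\begin{prop}\label{prop:necessary}
 Let $k$ be a field. Assume that \textup{(H)} holds and \textup{(B)} fails. Then there are a $T$-module $L$ with basis the ordered set of vertices of $T$, ordered above $S$ and satisfying \textup{(H)}, and a subset $\beta$ with $C_\beta^L\neq\emptyset$, such that the following holds.
 \begin{enumerate}
  \item If \textup{(B1)} or \textup{(B2)} fails, then $\dim C_\beta^{F_*L}<\dim C_{\beta_S}^{F_*L_S}$.
  \item Otherwise, $C_\beta^{F_*L}$ has a point whose columns in $\beta_S$ do not form a point of $C_{\beta_S}^{F_*L_S}$.
 \end{enumerate}
\end{prop}

\begin{proof}
 Let $I$ be the set of images of the descending arrows. By Lemma \ref{lem:parent} and the last sentence of (H), each arrow in $I$ is defined on the whole fibre over its source. This fibre contains a vertex outside $S$. An oriented cycle in $I$ would act on such a fibre as a strictly increasing map, hence as the identity. It would then lift to an oriented cycle through a vertex outside $S$, which is impossible. So $I$ contains no oriented cycle.

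 Put $L_\alpha=1$ if $\alpha$ is outside $S$ or $F(\alpha)\in I$, and $L_\alpha=0$ otherwise. By Lemma \ref{lem:parent}, every exceptional letter that is an arrow belongs to $I$. So $L$ satisfies (H). We write $N=F_*L$.

 In each case, we will choose vertices $u<v$ of $S$ in one fibre. Let $R$ be the set of vertices of $S$ whose image is reached from $F(v)$ by a non-trivial oriented path in $I$. It does not meet the fibre of $v$. The \emph{closure} of a set of vertices is its closure under the arrows with $L_\alpha=1$; it spans a submodule of $L$. Note that an oriented path can continue after an ascending arrow only by ascending arrows, and so it never returns to $S$.

 (1) If (B1) fails for $a$, choose $v\in S$ at which it fails, and let $u<v$ be the largest vertex at which $a$ is defined. Then $au\notin S$. Let $\beta$ be the closure of $\{v\}\cup R$. If instead (B2) fails, choose a descending lift $z\to v$ of some $a$, with $v\in S$, and $u<v$ at which $a^{-1}$ is undefined. Let $\beta$ be the closure of $\{z,v\}\cup R$.

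 In both cases $\beta_S=\{v\}\cup R$. The columns indexed by $R$ have no positions, and all conditions for $N^S$ are void. So $C_{\beta_S}^{N^S}$ is the affine space whose coordinates are the entries of $w_v$.

 Consider a point of $C_\beta^N$ over a field. We claim that $w_{u,v}=0$. In the first case, $N_aw_v$ would otherwise have the leading vector $au$, which is not in $\beta$ because $u$ is not. In the second case, $N_aw_z=w_v$ by \eqref{eq:member}, and $u$ does not occur in the image of $N_a$. Moreover, $w_v$ determines the point. In the second case it determines $w_z$, since $N_a$ is injective. Every other vertex of $\beta$ outside $S$ is the target of an ascending arrow that starts in $\beta$, so its column is determined by earlier ones through \eqref{eq:outer}. Thus $C_\beta^N$ maps injectively into a hyperplane of $C_{\beta_S}^{N^S}$, which proves (1).

 (2) Here (B3) fails, so some $a$ has an ascending lift at a vertex $v\in S$ and a lift $\alpha$ in $S$. Let $u$ be the source of $\alpha$. Then $u<v$, since $au<av$. We change $L$ by putting $L_\alpha=1$, which preserves (H). For $r\in R$, let $r_0$ be the least vertex in the fibre of $r$. Define
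 \[
  \beta_S=\{v\}\cup\{r\in R\mid r\neq r_0\},\qquad w_v=v-u,\qquad w_r=r-r_0,
 \]
 and let $\beta$ be the closure of $\beta_S$. It contains no further vertex of $S$, because $u\notin\beta_S$ and because an arrow in $I$ sends a vertex that is not least in its fibre to another such vertex.

 These columns satisfy every inner condition $E(a',b)$ with $b\in\beta_S$. If $a'\in I$, then $N_{a'}w_b$ is the difference of two vertices of $R$ in one fibre, and so lies in their span. If $a'\notin I$ and $a'\neq a$, then $N^S_{a'}=0$. If $a'=a$, then $b=v$ and the condition is outer. By Proposition \ref{prop:HP} and Remark \ref{rem:noP3}, the columns extend to a point of $C_\beta^N$. However, $N^S_aw_v=-au$ is not in their span, since the coefficients of each column add up to $0$.
\end{proof}

\end{document}
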